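\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,parskip,fullpage,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Random-field Widom--Rowlinson and hard-core models\\ throughout the ordered phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Widom--Rowlinson and hard-core models on $\Z^d$, $d\ge3$, under weak i.i.d.\ disorder. We prove that long-range order survives at every activity at which all periodic ergodic states of the pure model are magnetized. Nothing is assumed about the size of the activity, the number of phases, the surface tension or the decay of correlations. The result covers symmetric sub-Gaussian random fields in the Widom--Rowlinson model, as well as random activities and site dilution in the hard-core model. It is the hard-core counterpart of the theorem of Ding, Liu and Xia on the random-field Ising model below the critical temperature. The proof derives a surface-order Peierls estimate from the qualitative hypothesis alone, and then removes contours by transferring them to an independent sample of the least magnetized pure phase.

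\medskip\noindent\textbf{AMS-MSC 2020}: 60K37, 82B44
\end{abstract}

\section{Introduction}

Imry and Ma~\cite{IM} predicted that a weak random field destroys discrete long-range order in dimensions $d\le2$ and leaves it intact for $d\ge3$. For the \emph{random-field Ising model}, the first half is due to Aizenman and Wehr~\cite{AW}. The second half was proved at low temperatures by Imbrie~\cite{Im} and by Bricmont and Kupiainen~\cite{BrK}, and a short proof was found by Ding and Zhuang~\cite{DZ}. The prediction, however, concerns the whole ordered phase. In this form it was established by Ding, Liu and Xia~\cite{DLX}, who use the random-cluster representation and the coarse graining of Pisztora~\cite{Pi} and Bodineau~\cite{Bo05}.

Systems with hard-core exclusion have been considered only recently. Jahnel, Kamecke and K\"ulske~\cite{JKK} introduced the \emph{random-field Widom--Rowlinson model} (RFWRM). They proved uniqueness for $d\le2$, and non-uniqueness for $d\ge3$, Gaussian fields and sufficiently large activity. Ayuso Ventura, Chiarini, Helmuth and Powell~\cite{ACHP} proved uniqueness for the hard-core model on $\Z^2$ with random activities or site dilution, and raised the question of $d\ge3$. The general framework of~\cite{CZLZ} assumes a Peierls condition. To our knowledge, all existing results on order in these models with random fields are perturbative in the activity.

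The route of~\cite{DLX} is not available here, because neither model has a known monotone random-cluster representation. It is not even known whether phase coexistence on $\Z^d$ is monotone in the activity, and on some graphs it is not~\cite{BHW}. We therefore describe the ordered regime intrinsically, as the set of activities at which every periodic ergodic Gibbs measure of the pure model is magnetized. Our results for $d\ge3$ are the following.
\begin{itemize}
\item The RFWRM has long-range order at weak disorder throughout the ordered regime, see Theorem~\ref{thm:WR}.
\item The same holds for the hard-core model with random activities or site dilution. Both are cases of Theorem~\ref{thm:main}.
\end{itemize}

The proof has two parts. In the pure model, we combine a form of Gaussian domination~\cite{FSS} with the absence of unmagnetized phases to show that interfaces have a cost of surface order. This is related to the forbidden-gap argument of Biskup and Koteck\'y~\cite{BiK}. With disorder, we transform configuration and field jointly, as in~\cite{DZ,JKK}, and we use a lattice symmetry in place of the spin flip, as in~\cite{ACHP}. The main difficulty is that a thick contour has to be erased at a cost that is small compared with an unknown surface tension, although the phases on its two sides need not be mirror images and are not known to mix at any rate. We achieve this by two successive exchanges of disagreement clusters with an independent pure sample. Disagreement percolation goes back to van den Berg and Steif~\cite{vdB,vdBS}, and our ordering of phases adapts the cluster-swapping argument of Sheffield~\cite{Sh}.

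Section~\ref{sec:main} contains the definitions and main results. Sections~\ref{sec:pure} and~\ref{sec:surface} treat the pure model, and Section~\ref{sec:dis} the disordered one. Two technical proofs are given in the Appendix.

\section{Setting and main results}\label{sec:main}

Throughout, $d\ge3$. A \emph{Widom--Rowlinson configuration} is an element $\sigma\in\{-1,0,1\}^{\Z^d}$ with $\sigma_x\sigma_y\ne-1$ for all nearest neighbors $x,y$. For $\lambda\in\R$ and $h\in\R^{\Z^d}$, let $\cG(h,\lambda)$ be the set of Gibbs measures for the weights $\exp\sum_x(\lambda\sigma_x^2+h_x\sigma_x)$, and let $\mu_+^h$ be its stochastically largest element, see~\cite[Section~3]{JKK}. The origin is denoted by $o$.

\begin{theorem}[Non-uniqueness in the RFWRM]\label{thm:WR}
Let $\lambda$ be such that $\mu(\sigma_o)\neq0$ for every translation-ergodic $\mu\in\cG(0,\lambda)$. Let $\eta$ be an i.i.d.\ symmetric sub-Gaussian field. Then $|\cG(\eps\eta,\lambda)|>1$ almost surely for all sufficiently small $\eps>0$. Moreover,
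\[
\liminf_{\eps\downarrow0}\E\big[\mu_+^{\eps\eta}(\sigma_o)\big]\ge\inf\big\{|\mu(\sigma_o)|\colon \mu\in\cG(0,\lambda)\text{ translation-ergodic}\big\}>0 .
\]
\end{theorem}

We prove this for a class of hard-core gases. Let $F$ be a finite connected bipartite graph, possibly a single vertex, and let $\G$ be the Cartesian product of $\Z^d$ and $F$. We say that the vertex $(x,f)$ lies \emph{over} the site $x$. Let $s\colon\G\to\{\pm1\}$ be a bipartition. A \emph{configuration} is an independent set $\omega$ of $\G$, identified with its indicator function. For a field $\xi\in[-\infty,\infty)^\G$, we now write $\cG(\xi,\lambda)$ for the set of Gibbs measures with weights $\prod_{v\in\omega}\e^{\lambda+\xi_v}$. The model with $\xi=0$ is called \emph{pure}.

Set $\omega\le\omega'$ if $s(v)\omega_v\le s(v)\omega'_v$ for all $v$. The Gibbs kernels are monotone in the boundary condition for this order. Hence there are a largest and a smallest Gibbs measure $\mu_\pm^\xi$, which are the limits of the finite-volume measures with extremal boundary conditions~\cite{vdBS,GHM}. The \emph{magnetization} of a site and of a finite set $Q\subset\Z^d$ are
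\[
m_x(\omega)=\sum_{f\in F}s(x,f)\,\omega_{x,f},\qquad M_Q=\frac1{|Q|}\sum_{x\in Q}m_x .
\]
The shift $(\theta\omega)_{x,f}=\omega_{x-e_1,f}$ preserves the pure model and reverses the order.

If $F$ is a single vertex, this is the hard-core model on $\Z^d$. If $F$ is a single edge, then $\sigma_x=m_x$ identifies it with the Widom--Rowlinson model~\cite{BHW}, and the field $h$ corresponds to $\xi_{x,f}=s(x,f)h_x$.

A measure is \emph{periodic} if it is invariant under $p\Z^d$ for some even $p$. Under such a measure, $M_\infty=\lim_NM_{[0,N)^d}$ exists almost surely. A \emph{phase} is a pure Gibbs measure $\mu$ that is invariant and ergodic under some $p\Z^d$, and $m(\mu)$ is the almost sure value of $M_\infty$. Periodic pure Gibbs measures are mixtures of phases~\cite[Chapter~14]{Ge}. The \emph{ordered regime} is
\[
\cO=\{\lambda\in\R\colon m(\mu)\neq0\text{ for every phase }\mu\}.
\]

A \emph{random field} consists of i.i.d.\ vectors $\xi_x=(\xi_{x,f})_{f\in F}$, $x\in\Z^d$. It has \emph{strength at most $\eps$} if
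\[
\E\big[\exp(|\xi_o|_*^2/\eps^2)\big]\le2,\qquad\text{where }|\xi_x|_*=\sum_{f\in F}|\max\{\xi_{x,f},-1\}| .
\]
No centering is required. Deleting vertices independently with probability $\rho$, that is, setting $\xi_v=-\infty$, gives a field whose strength tends to zero with $\rho$.

\begin{theorem}[Non-uniqueness in disordered hard-core gases]\label{thm:main}
Let $\lambda\in\cO$. Then $m_0=\inf\{|m(\mu)|\colon\mu\text{ a phase}\}$ is positive. For every $\gamma\in(0,m_0)$ there is $\eps>0$ such that every random field of strength at most $\eps$ satisfies
\[
\pm\E\big[\mu_\pm^\xi(M_{\{0,1\}^d})\big]\ge m_0-\gamma,\qquad\text{and}\qquad|\cG(\xi,\lambda)|>1\text{ almost surely}.
\]
\end{theorem}

The condition $\lambda\in\cO$ plays the role of $T<T_c$. For the Ising model, all translation-ergodic Gibbs measures are magnetized exactly when $T<T_c$~\cite{Bo06}. For the Widom--Rowlinson model, $\cO$ contains all $\lambda$ with $\e^\lambda\ge Cd^{-1/4}\log^{3/2}d$ by work of Peled and Spinka~\cite{PS}, so in high dimensions the theorems apply at arbitrarily small activities.

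If the pure Gibbs measure is unique, then $\E[\mu_+^\xi(M_{\{0,1\}^d})]\to0$ as the strength tends to zero, by comparison with a finite volume. The only activities about which we say nothing are therefore those, if there are any, at which an unmagnetized phase coexists with magnetized ones. The restriction to $d\ge3$ is necessary by~\cite{JKK,ACHP}. Our threshold for $\eps$ is not quantitative, in contrast to that of~\cite{JKK} for large $\lambda$.

Constants $c,C>0$ depend only on $d,F,\lambda$ unless stated otherwise. Distances in $\Z^d$ are taken in the supremum norm. A \emph{cube} is a set $y+[0,k)^d$ with $y\in2\Z^d$ and $k\ge2$ a power of two. It is a \emph{$k$-cube} if $y\in k\Z^d$. The scales $k,\ell,K,L$ are always powers of two.

\section{Phases of the pure model}\label{sec:pure}

All measures in this section are pure. By the DLR equations, if $\omega^X$ is obtained by vacating a finite set $X$ of vertices, then for every event $\mathcal E$
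\begin{equation}\label{eq:vac}
\mu(\omega^X\in\mathcal E)\le(1+\e^\lambda)^{|X|}\mu(\mathcal E).
\end{equation}
Vacating the outer boundary of a box of side $N$ shows the following, which we call \emph{boundary comparison}. Under any Gibbs measure, or any finite-volume or torus measure whose domain contains the box and its boundary, the law of the configuration in the box is within a factor $\exp(\pm CN^{d-1})$ of the free measure on the box.

\begin{lemma}[Large deviations]\label{lem:LD}
Let $p$ be even and $\Lambda_N=[0,N)^d$.
\begin{enumerate}[label=(\roman*)]
\item Let $\nu_N$ have density at most $\e^{o(N^d)}$ with respect to the free measure on $\Lambda_N$. Then every limit point of the averages of $\nu_N$, seen from the sites of $p\Z^d\cap\Lambda_N$, is a $p\Z^d$-invariant Gibbs measure. The same holds for two non-interacting copies of the model.
\item Let $g$ be local with $\mu(g)\le0$ for every phase $\mu$, and let $\zeta>0$. There are $c,\rho>0$, depending on $g,p,\zeta$, such that for large $N$ the average of the translates of $g$ by $p\Z^d\cap\Lambda_N$ exceeds $\zeta$ with probability at most $\e^{-cN^d}$. This holds conditionally on any configuration at distance more than $\rho$ from $\Lambda_N$.
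\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be local and let $\gamma_\Delta$ be the Gibbs kernel of a finite set $\Delta$. Under the free measure, the translates of $f-\gamma_\Delta f$ along a sparse sublattice, away from the boundary, are independent and centered given the configuration off the translates of $\Delta$. By Hoeffding's inequality, their average deviates from zero by a fixed amount with probability at most $\e^{-cN^d}$. So the average tends to zero also under $\nu_N$, which gives the DLR equations in the limit and proves (i).

By boundary comparison it suffices to prove (ii) for the free measure. If it failed, we could condition on the event in question and obtain from (i) a periodic Gibbs measure with $\mu(g)\ge\zeta$.
\end{proof}

The classical proof of Gaussian domination~\cite{FSS} needs a positive-definite edge weight, which the exclusion constraint is not. We prove the version that we need in Appendix~\ref{app:GD}.

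\begin{prop}[Gaussian domination]\label{prop:GD}
Let $Q_1,\dots,Q_n$ be disjoint cubes with sides $\ell_1,\dots,\ell_n$. Let $b\colon\Z^d\to\R$ vanish off their union, be constant on $2$-cubes, and sum to zero over each $Q_i$. Then every periodic Gibbs measure satisfies
\[
\mu\Big(\exp\sum_xb_xm_x\Big)\le\exp\Big(C\sum_i\ell_i^2\sum_{x\in Q_i}b_x^2\Big).
\]
\end{prop}

If $q\subset q'$ are cubes of sides $k$ and $2k$, the proposition gives $\mu((M_q-M_{q'})^2)\le Ck^{2-d}$. Summing the $L^2$-norms over scales, we obtain for every periodic Gibbs measure and every cube $q$ of side $k$
\begin{equation}\label{eq:var}
\mu\big((M_q-M_\infty)^2\big)\le Ck^{2-d}.
\end{equation}

For a pair $(\varphi,\psi)$ of configurations, a \emph{cluster} is a connected component in $\G$ of $\{v\colon\varphi_v\ne\psi_v\}$. The sign of $s(v)(\varphi_v-\psi_v)$ is constant on each cluster, which is accordingly called \emph{positive} or \emph{negative}. The vertices adjacent to a cluster are vacant in both configurations. Hence exchanging $\varphi$ and $\psi$ on a finite cluster preserves admissibility and the product of the two weights. A site $x$ is \emph{$r$-negative} if some negative cluster has a vertex over $x$ and a vertex over a site at distance at least $r$ from $x$. This depends only on the pair within distance $r$ of $x$. We define \emph{$r$-positive} sites in the same way.

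\begin{lemma}[Ordering of phases]\label{lem:order}
If $\mu,\mu'$ are phases with $m(\mu)\ge m(\mu')$, then $\mu\otimes\mu'$-almost surely there is no infinite negative cluster. If $m(\mu)=m(\mu')$, then $\mu=\mu'$. In particular, every phase is invariant under all translations with even coordinate sum.
\end{lemma}
\begin{proof}
We first note that a periodic Gibbs measure for pairs has at most one infinite positive cluster. Given a box $\Delta$, occupy over $\Delta$ exactly the vertices with $s=1$ in $\varphi$ and exactly those with $s=-1$ in $\psi$, and vacate the outside vertices that conflict with this. The modification maps non-null events to non-null events. It only enlarges the union of the positive clusters, it puts all vertices over $\Delta$ into one positive cluster, and every added vertex belongs to this cluster. So the argument of Burton and Keane~\cite{BuK} applies.

Let $\nu$ be an ergodic component of $\mu\otimes\mu'$ for a common period $p$. It is a Gibbs measure for pairs. Suppose that it has infinite clusters of both signs. Restrict a sample to $\Lambda_N$ and exchange the two configurations on all negative clusters of the restriction that touch the boundary. This map preserves weights and is at most $\exp(CN^{d-1})$-to-one. Lemma~\ref{lem:LD}(i) thus produces a periodic Gibbs measure $\tilde\nu$ for pairs, under which the disagreement set has the same law as under $\nu$.

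The $\tilde\nu$-probability that $x$ is $r$-negative is at most the $\nu$-probability that a \emph{finite} cluster joins $x$ to distance $r$, and this tends to zero as $r\to\infty$. So under $\tilde\nu$ there are at least two infinite clusters and all of them are positive, a contradiction.

Under $\nu$, a finite cluster has either sign with equal probability. Therefore $m(\mu)-m(\mu')$ is the density of vertices in infinite positive clusters minus the density of vertices in infinite negative clusters. At most one of these densities is nonzero, which proves the first claim. If the magnetizations agree, then all clusters are finite. Exchanging those that meet a given finite set shows that $\mu$ and $\mu'$ have the same marginal on it.
\end{proof}

From now on we fix $\lambda\in\cO$.

\begin{lemma}[Least magnetized phase]\label{lem:min}
We have $m_0>0$, and there is a phase $\mu_0$ with $m(\mu_0)=m_0$. Moreover,
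\[
(\mu\otimes\mu')(x\text{ is $r$-negative})\to0\qquad\text{as }r\to\infty,
\]
uniformly in $x$ and in all pairs of phases with $m(\mu)\ge m(\mu')$ of which at least one is $\mu_0$ or $\theta\mu_0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:order}, the periodic Gibbs measures form a compact set. If phases $\mu_n$ converge to $\mu$ and $m(\mu_n)\to m$, then \eqref{eq:var} shows that $M_\infty=m$ almost surely under $\mu$. So the set of magnetizations of phases is closed. It is symmetric because $m(\theta\mu)=-m(\mu)$, and it does not contain $0$. This proves the first sentence.

By \eqref{eq:var}, the function $\mu\mapsto\mu(M_\infty<0)$ on periodic Gibbs measures is the uniform limit of the continuous functions $\mu\mapsto\mu(M_q<0)$. Hence the set of mixtures of phases with positive magnetization is compact, and so is its image under $\theta$. On these sets, with the other factor fixed, the probability in question is continuous and decreases to zero by Lemma~\ref{lem:order}. Dini's theorem gives uniformity.
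\end{proof}

\section{Surface-order estimates in the pure model}\label{sec:surface}

Call a $k$-cube $q$ \emph{down} if $M_q<0$ and \emph{up} otherwise. By \eqref{eq:var}, in every phase the type of $q$ disagrees with the sign of $m(\mu)$ with probability at most $Ck^{2-d}$. A union of $k$-cubes is \emph{$(k,\zeta)$-mixed} if each of the two types makes up at least a fraction $\zeta$ of it. We begin with a weak bound on the probability of being mixed.

\begin{lemma}[Homogeneity]\label{lem:hom}
Let $\zeta\in(0,1/2)$ and let $k$ be sufficiently large. There is $c=c(k,\zeta)>0$ such that for all large $\ell$, all periodic Gibbs measures $\mu$ and all finite $S\subset\Z^d$, the cubes $Q_z=\ell z/2+[0,\ell)^d$ satisfy
\[
\mu\big(Q_z\text{ is $(k,\zeta)$-mixed for all }z\in S\big)\le\exp\big(-c\,\ell^{d-5/2}|S|\big).
\]
\end{lemma}
\begin{proof}
Passing to a subset of relative size at least $3^{-d}$, we may assume that the cubes are at distance at least $\ell/2$ from each other. Write $k=2^i$ and $\ell=2^J$. If $Q$ is mixed, then one of the following holds.
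\begin{enumerate}[label=(\alph*)]
\item More than a fraction $\zeta/2$ of its $k$-cubes have $|M_q|<m_0/2$.
\item The average of $|M_q-M_Q|$ over its $k$-cubes is at least $\zeta m_0/4$.
\end{enumerate}
By \eqref{eq:var} and Lemma~\ref{lem:LD}(ii), case (a) occurs in $n$ given cubes with probability at most $\exp(-c\ell^dn)$.

For $i\le j<J$, let $Y_j$ be the average of $|M_q-M_{\hat q}|$ over the cubes $q$ of side $2^j$ in the dyadic subdivision of $Q$, where $\hat q$ is the parent of $q$. In case (b), some $j$ satisfies
\[
Y_j\ge\zeta_j:=\tfrac1{28}\zeta m_0\,2^{-(j-i)/4}.
\]
The quantity $\ell^dY_j$ is the maximum of $2^{(\ell/2^j)^d}$ linear functionals $\sum_xb_xm_x$, one for each choice of signs. Each has $|b|\le2$ and sums to zero over every parent cube.

Fix a scale $j$ and a functional for each of $n$ given cubes. Multiply each functional by $c\zeta_j4^{-j}$ and apply Proposition~\ref{prop:GD} to their sum. The probability that each of them is at least its $\ell^d\zeta_j$ is then at most the product over the cubes of $\exp(-c\zeta_j^24^{-j}\ell^d)$, with $c$ independent of $k$. Since
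\[
\zeta_j^24^{-j}=c\zeta^2\,2^{i/2}\,2^{-5j/2}\qquad\text{and}\qquad d\ge3,
\]
this factor outweighs the number of sign choices once $k$ is large. Summing over signs and scales, case (b) occurs in $n$ given cubes with probability at most $(J\exp(-c\ell^{d-5/2}))^n$. One of the two cases occurs in at least half of the cubes, and the claim follows.
\end{proof}

For sets of block indices, \emph{adjacent} means at distance one in the supremum norm, and connectivity refers to this adjacency. We use the following fact~\cite{Ti}.
\begin{itemize}
\item[(T)] If $\mathcal C$ is a connected subset of $\Z^d$, or of a box, and $\mathcal D$ is a component of its complement, then the points of $\mathcal D$ adjacent to $\mathcal C$ form a connected set.
\end{itemize}
For a scale $L$, define the \emph{block} $B_z=Lz+[0,L)^d$, and let $B_z^*$ be the union of $B_z$ and its adjacent blocks. In the next estimate it is essential that the power of $\delta$ is smaller than one. The geometric step is in the spirit of~\cite{DP}.

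\begin{prop}[Surface order]\label{prop:surf}
Let $\delta$ be sufficiently small, then $k$ sufficiently large, and then $L$ sufficiently large. For all periodic Gibbs measures $\mu$ and all finite $S\subset\Z^d$,
\[
\mu\big(B_z^*\text{ is $(k,\delta)$-mixed for all }z\in S\big)\le\exp\big(-\delta^{1-1/(2d)}L^{d-1}|S|\big).
\]
\end{prop}
\begin{proof}
We may assume that all $z\in S$ are congruent modulo $4$, provided that we prove the bound with an arbitrarily large constant in the exponent.

\emph{An intermediate scale.} Let $\zeta_*=2^{-d-2}$ and fix a large $k_*$ independent of $\delta$. Choose $K$ with $\log^3(1/\delta)\le K<2\log^3(1/\delta)$. Give $y\in\Z^d$ the mark $0$ if $Ky+[0,2K)^d$ is $(k_*,\zeta_*)$-mixed. Otherwise mark it $+$ or $-$ according to whether up or down $k_*$-cubes prevail. Cubes with adjacent indices share at least a fraction $2^{-d}$ of their volume, so marks $+$ and $-$ are never adjacent. By Lemma~\ref{lem:hom}, any $n$ given points are all marked $0$ with probability at most $\e^{-\kappa n}$, where $\kappa=c\sqrt K$. In every phase, a point is marked with the sign of $m(\mu)$ with probability at least $3/4$.

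Let $q$ be a $k$-cube. The local function
\[
\tfrac12\one\{q\text{ is down}\}-\big(\text{fraction of the $y$ with $Ky\in q$ that are marked }-\big)-\delta/8
\]
has non-positive mean in every phase if $k$ is large. The same is true with the signs reversed. Let $\mathbb B_z=\{y\colon Ky\in B_z^*\}$ and $N=|\mathbb B_z|=(3L/K)^d$. By Lemma~\ref{lem:LD}(ii), outside an event of conditional probability $\exp(-c(k,\delta)L^d)$, a mixed $B_z^*$ has at least $\delta N/4$ points of each of the marks $\pm$ in $\mathbb B_z$. It remains to bound the probability that the latter happens in $n$ given boxes.

\emph{Geometry.} Let $\gamma$ run over the components of the points marked $0$ in $\mathbb B_z$. By the isoperimetric inequality in a box, there is a set $H_\gamma\supset\gamma$ with $|H_\gamma|\le C_1|\gamma|^{d/(d-1)}$ whose complement lies in one component of $\mathbb B_z\setminus\gamma$. By (T), a point marked $+$ and a point marked $-$ are separated by a single $\gamma$, so one of them lies in $H_\gamma$. Hence $\bigcup_\gamma H_\gamma$ contains all points of one of the two marks. With
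\[
V=\delta N/(4C_1),\qquad\phi(\gamma)=\min\{|\gamma|^{d/(d-1)},V\},
\]
we conclude that $\sum_\gamma\phi(\gamma)\ge V$.

\emph{Exponential moment.} Let $u=V^{-1/d}$. Then $u\phi(\gamma)\le|\gamma|$, so that $\e^{u\phi(\gamma)}-1\le u|\gamma|^2\e^{|\gamma|}$. Expand the product of the factors $1+(\e^{u\phi(\gamma)}-1)$ over the components in all $n$ boxes. This gives
\[
\mu\Big(\exp\Big(u\sum_\gamma\phi(\gamma)\Big)\Big)\le\exp\Big(n\sum_{\gamma\subset\mathbb B_o\text{ connected}}u|\gamma|^2\e^{(1-\kappa)|\gamma|}\Big)\le\exp\big(CnuN\e^{-\kappa}\big).
\]
As $\e^{-\kappa}=o(\delta)$, the right-hand side is at most $\exp(nuV/2)$. So the probability in question is at most $\exp(-nV^{1-1/d}/2)$. Finally, $V^{1-1/d}=c\delta^{1-1/d}K^{1-d}L^{d-1}$, which exceeds any given multiple of $\delta^{1-1/(2d)}L^{d-1}$ when $\delta$ is small.
\end{proof}

\section{Non-uniqueness with disorder}\label{sec:dis}

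Fix a box $\Lambda$ and set the field to zero outside it. We work with the following local perturbation of the least magnetized phase:
\[
w_\xi(\omega)=\prod_{v\in\omega}\e^{\xi_v},\qquad Z(\xi)=\mu_0(w_\xi),\qquad \mu^\xi_\Lambda(\mathrm d\omega)=\frac{w_\xi(\omega)}{Z(\xi)}\,\mu_0(\mathrm d\omega).
\]
A vertex without field has conditional occupation probability at most $\e^\lambda/(1+\e^\lambda)$. Therefore, for $Z$ and for every finite-volume partition function,
\begin{equation}\label{eq:onesite}
\text{replacing $\xi_x$ by $0$ changes the logarithm by at most }C|\xi_x|_* .
\end{equation}
The main results follow from a bound that is uniform in $\Lambda$.

\begin{theorem}[Magnetization bound]\label{thm:box}
For every sufficiently small $\delta$ there are $L$ and $\eps>0$ with the following property. For every random field of strength at most $\eps$ and every box $\Lambda$, we have $\mu_\Lambda^\xi(M_{B_o})\ge m_0-C\delta$ with $\P$-probability at least $1-\delta$.
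\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:WR}]
The measure $\mu_\Lambda^\xi$ satisfies the DLR equations for $\xi$ in $\Lambda$, and $M_{B_o}$ is increasing. So the bound holds also for the largest boundary condition on $\Lambda\supset B_o$. Taking expectations and letting $\Lambda\uparrow\Z^d$ gives $\E[\mu_+^\xi(M_{B_o})]\ge m_0-C\delta$. By stationarity we may replace $B_o$ by $\{0,1\}^d$, and the shift $\theta$ gives the bound for $\mu_-^\xi$. Thus the event $\{\mu_+^\xi\neq\mu_-^\xi\}$ has positive probability. It is translation invariant and therefore has probability one.

In the Widom--Rowlinson model, the vectors $(\eps s(x,f)\eta_x)_{f\in F}$ are i.i.d.\ because $\eta$ is symmetric, and their strength is $O(\eps)$. Translating $\sigma$ maps a phase to a phase with the same magnetization. By Lemma~\ref{lem:order}, the phases are therefore exactly the translation-ergodic Gibbs measures for $\sigma$. So Theorem~\ref{thm:WR} is a special case of Theorem~\ref{thm:main}.
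\end{proof}

\subsection{Regular blocks and contours}

Given $\delta$, we choose the remaining parameters in the following order.
\begin{enumerate}[label=(\roman*)]
\item Set $\zeta_2=\delta^2$, and take $r_2$ so that the probabilities in Lemma~\ref{lem:min} are at most $\zeta_2/4$ for $r=r_2$.
\item Set $\zeta_1=\zeta_2r_2^{-d}$, and take $r_1$ so that they are at most $\zeta_1/4$ for $r=r_1$.
\item Take $k$ large, then $L$ large, and finally $\eps$ small. Let $\ell$ be the scale with $L^{3/8}\le\ell<2L^{3/8}$.
\end{enumerate}
Constants $c,C$ do not depend on these choices unless we say so.

For a configuration $\omega$, let $D$ be the union of its down $k$-cubes. Let $R$ be the union of the $\ell$-cubes in which the majority of the $k$-cubes is down. The set $R$ will approximate $D$ while having much smaller entropy. Let $\alpha$ be an independent sample of $\mu_0$, with expectation $\E_\alpha$. A site $x$ is
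\begin{itemize}
\item a \emph{$1$-defect} if $x\notin D$ and $x$ is $r_1$-negative for $(\omega,\alpha)$, or $x\in D$ and $x$ is $r_1$-positive for $(\omega,\alpha)$;
\item a \emph{$2$-defect} if $x\notin D$ and $x$ is $r_2$-negative for $(\alpha,\theta\omega)$, or $x\in D$ and $x$ is $r_2$-positive for $(\omega,\theta\alpha)$.
\end{itemize}
A block $B$ is \emph{regular} for $\omega$ if
\begin{enumerate}[label=(R\arabic*)]
\item $\E_\alpha[\text{number of $i$-defects in }B]\le\zeta_iL^d$ for $i=1,2$,
\item $|B\cap(D\triangle R)|\le\zeta_1L^d$, and
\item $M_B\ge m_0-\delta-4|F|\,|B\cap D|/L^d$.
\end{enumerate}
These conditions concern $\omega$ alone.

\begin{lemma}[Irregular blocks]\label{lem:irr}
Under $\mu^\xi_\Lambda$, conditionally on the configuration outside $B_z^*$, the block $B_z$ is irregular with probability at most
\[
\exp\Big(C\sum_{x\in B_z^*}|\xi_x|_*-L^{d-1+1/20}\Big).
\]
\end{lemma}
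\begin{proof}
By \eqref{eq:onesite} it suffices to consider $\xi=0$. The $\alpha$-probability that $x$ is an $i$-defect is a local function of $\omega$. By Lemma~\ref{lem:min} and \eqref{eq:var}, its mean is at most $\zeta_i/2$ in every phase. This is where the minimality of $\mu_0$ is used: every phase has magnetization at least $m(\mu_0)$ or at most $m(\theta\mu_0)$. Similarly, $m_0-M_q-4|F|\one\{q\text{ is down}\}$ has non-positive mean in every phase. By Lemma~\ref{lem:LD}(ii), (R1) and (R3) fail with probability exponentially small in $L^d$.

If (R2) fails, then at least a fraction $\zeta_1/2$ of the $\ell$-cubes in $B_z$ is $(k,\zeta_1/2)$-mixed. By Lemma~\ref{lem:hom} and boundary comparison, this has probability at most
\[
2^{(L/\ell)^d}\exp\big(CL^{d-1}-c(k,\zeta_1)L^d\ell^{-5/2}\big).
\]
Since $L^d\ell^{-5/2}\ge cL^{d-1+1/16}$, the claim follows.
\end{proof}

Give $z\in\Z^d$ the \emph{label} $0$ if $B_z^*$ is $(k,\delta)$-mixed. Otherwise label it $+$ or $-$ according to whether up or down cubes prevail in $B_z^*$. For small $\delta$, labels $+$ and $-$ are never adjacent.

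A \emph{contour} is a pair $(\Gamma,A)$, where $\Gamma\subset\Z^d$ is finite and connected and contains or encloses $o$, and $A$ is a union of bounded components of $\Z^d\setminus\Gamma$. There are at most $C^n$ contours with $|\Gamma|=n$. We say that $\omega$ \emph{carries} $(\Gamma,A)$ if $\Gamma$ is a component of the points labeled $0$, and every $z\notin\Gamma$ adjacent to $\Gamma$ is labeled $-$ if $z\in A$ and $+$ otherwise.

\begin{lemma}[Existence of contours]\label{lem:exist}
Almost surely under $\mu^\xi_\Lambda$, if $o$ is not labeled $+$, then $\omega$ carries a contour.
\end{lemma}
\begin{proof}
By absolute continuity we may work under $\mu_0$. By Proposition~\ref{prop:surf}, all components labeled $0$ are finite, and the probability that one of them contains or encloses $o$ is small. The label of $o$ is $-$ with small probability by \eqref{eq:var}. So by (T), with positive probability $o$ belongs to an infinite component $\mathcal C$ labeled $+$. By Lemma~\ref{lem:order}, $\mu_0$ is ergodic under $L\Z^d$, and hence such a component exists almost surely.

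If $o\notin\mathcal C$, then (T) provides a component $\Gamma$ labeled $0$ that is adjacent to $\mathcal C$ and contains $o$ or separates it from $\mathcal C$. Again by (T), within each component of $\Z^d\setminus\Gamma$ the points adjacent to $\Gamma$ have a common label. For the unbounded component, which contains $\mathcal C$, this label is $+$.
\end{proof}

For a set $A$ of indices write $[A]=\bigcup_{z\in A}B_z$. For a contour $(\Gamma,A)$, let $W_t$ be the set of sites within distance $t$ of $[\Gamma]$. We call $\mathsf C^-=(W_{2L}\setminus W_L)\cap[A]$ and $\mathsf C^+=(W_{2L}\setminus W_L)\setminus[A]$ the \emph{collars}.

We shift the field inside $A$ as follows. On every line parallel to $e_1$, split $[A]\cap\Lambda$ into maximal intervals. Let $\pi_A$ map each site of an interval to the next one, and the last site to the first. Let $\pi_A$ fix all other sites, and set $\xi^A_x=\xi_{\pi_A(x)}$. Then $\xi^A$ has the same law as $\xi$. Let $E$ be the union of $W_{2L+1}$ and the last sites of the intervals, so that $|E|\le CL^d|\Gamma|$. Call $\xi$ \emph{good} if every contour satisfies
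\begin{equation}\label{eq:good}
\sum_{x\in W_{3L}}|\xi_x|_*+\sum_{x\in E}|\xi^A_x|_*\le|\Gamma|\qquad\text{and}\qquad Z(\xi^A)\le\e^{|\Gamma|}Z(\xi).
\end{equation}
The next statement is proved in Appendix~\ref{app:chain}, following~\cite{FFS,DZ}.

\begin{prop}[Good fields]\label{prop:good}
For fixed $L$, the probability that $\xi$ is good tends to one as its strength tends to zero, uniformly in $\Lambda$.
\end{prop}

\subsection{Exchanging two configurations near a contour}

Let $\nu$ be a product of two pure Gibbs measures, and let $T$ map an event $\mathcal E$ to pairs of configurations. We say that $T$ has \emph{distortion} at most $\Theta$ if $\nu(\mathcal E\cap T^{-1}\mathcal E')\le\Theta\,\nu(\mathcal E')$ for all events $\mathcal E'$. Distortions multiply under composition. They add when maps on disjoint events are combined into one.

Fix a contour with $|\Gamma|=n$ and a deterministic union $R\subset W_{2L}$ of $\ell$-cubes such that
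\begin{equation}\label{eq:collar}
|\mathsf C^+\cap R|+|\mathsf C^-\setminus R|\le10^d\delta L^dn .
\end{equation}
The next lemma exchanges two configurations approximately on $R$ and exactly deep inside $A$. It cuts clusters only in the collars, so that nothing is paid along the interfaces within $[\Gamma]$.

\begin{lemma}[Exchange]\label{lem:ex}
Let $\tau\in\{3L/2,2L\}$ and $0<\zeta\le\delta$, and let $L$ be large in terms of $r$ and $\zeta$. Let $\mathcal E$ be the set of pairs $(\varphi,\psi)$ with
\[
|\{x\in W_\tau\setminus R\colon x\text{ is $r$-negative}\}|+|\{x\in W_\tau\cap R\colon x\text{ is $r$-positive}\}|\le\zeta L^dn .
\]
There is a map $T$ on $\mathcal E$ with distortion at most $\exp(C\delta\log(1/\delta)L^{d-1}n)$ such that $T(\varphi,\psi)$ equals
\begin{enumerate}[label=(\roman*)]
\item $(\varphi,\psi)$ outside $W_\tau\cup[A]$,
\item $(\psi,\varphi)$ on $[A]\setminus W_\tau$, and
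\item $(\psi,\varphi)$ on $W_{\tau-L/4}\cap R$ and $(\varphi,\psi)$ on $W_{\tau-L/4}\setminus R$, except at $C\zeta L^dn$ sites at most.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Cutting.} For an integer $t\in(\tau-L/4,\tau]$, let $S_t=W_t\setminus W_{t-1}$. These layers are disjoint, lie in the collars, and have at most $CL^{d-1}n$ sites each. Let $X_t$ consist of the $r$-negative sites of $S_t\setminus[A]$ and the $r$-positive sites of $S_t\cap[A]$. By \eqref{eq:collar} and the definition of $\mathcal E$, we have $\sum_t|X_t|\le C\delta L^dn$. Take the first $t$ with $|X_t|\le C\delta L^{d-1}n$, and vacate all vertices over $X=X_t$ in both configurations. This only removes vertices from the disagreement set. From now on, clusters refer to the new pair.

Put $I=[A]\setminus W_t$ and $O=\Z^d\setminus([A]\cup W_t)$. A path from $I$ to $O$ passes through $S_t\cap[A]$, through $[\Gamma]$ and through $S_t\setminus[A]$. Since $t\ge r$, the cut ensures that no cluster, of either sign, meets both $I$ and $O$.

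\emph{Swapping.} Exchange the two configurations on a cluster if it meets $I$, or if it avoids $O$ and at least half of its vertices lie over $R$. This rule depends only on the disagreement set and not on the signs. On the event that no cluster joins $I$ to $O$, it is thus a weight-preserving involution that acts only on the finite set $\Z^d\setminus O$. By the DLR equations it preserves $\nu$. Properties (i) and (ii) hold by construction.

For fixed $(t,X)$, the distortion is at most $\e^{C|X|}$ by \eqref{eq:vac}. The number of choices of $(t,X)$ is at most $\exp(C\delta\log(1/\delta)L^{d-1}n)$. This proves the bound on the distortion.

\emph{Errors.} Call a cluster vertex over $W_t$ \emph{wrong} if it is swapped and lies off $R$, or is not swapped and lies over $R$. Consider first a negative cluster of diameter at least $2r$ that meets $W_t$. All its sites were $r$-negative before the cut, so it avoids $S_t\setminus[A]$ and hence $O$. If it is swapped, then its wrong vertices lie over $W_t\setminus R$. If it is not, then it lies over $W_t$ and has fewer vertices over $R$ than off $R$. In both cases the number of its wrong vertices is at most the number of its vertices over $W_t\setminus R$.

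In the same way, a positive cluster of diameter at least $2r$ that meets $W_t$ avoids $I$, and it has no more wrong vertices than vertices over $W_t\cap R$. Together, the clusters of diameter at least $2r$ therefore have at most $|F|\zeta L^dn$ wrong vertices.

A smaller cluster has wrong vertices only within distance $2r$ of $S_t$ or of the boundary of $R$. These sites and those of $X$ number at most $Cr(L^{d-1}+L^d/\ell)n\le\zeta L^dn$. This proves (iii).
\end{proof}

\subsection{The Peierls estimate}

\begin{prop}[Contour bound]\label{prop:peierls}
If $\xi$ is good, then every contour satisfies
\[
\mu_\Lambda^\xi\big(\omega\text{ carries }(\Gamma,A)\big)\le\exp\big(-\delta L^{d-1}|\Gamma|\big).
\]
\end{prop}
\begin{proof}
Let $n=|\Gamma|$. The set $W_{2L}$ consists of at most $5^dn$ blocks. If more than $\zeta_1n$ of them are irregular, then so are at least $3^{-d}\zeta_1n$ blocks whose indices are congruent modulo $3$. By Lemma~\ref{lem:irr} and \eqref{eq:good}, this has probability at most
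\begin{equation}\label{eq:case1}
\exp\big(Cn-3^{-d}\zeta_1L^{d-1+1/20}n\big).
\end{equation}
Let $\mathcal F$ be the event that $\omega$ carries the contour and that at most $\zeta_1n$ blocks of $W_{2L}$ are irregular. From here on, $R$ stands for $R\cap W_{2L}$. On $\mathcal F$, (R2) gives
\begin{equation}\label{eq:RD}
|W_{2L}\cap(D\triangle R)|\le C\zeta_1L^dn .
\end{equation}
The collar $\mathsf C^\pm$ is covered by the sets $B_z^*$ with $z$ adjacent to $\Gamma$ and labeled $\pm$. Together with \eqref{eq:RD}, this implies \eqref{eq:collar}. There are at most $\exp(C(L/\ell)^dn)$ possible sets $R$, and
\[
(L/\ell)^d\le L^{5d/8}=o(L^{d-1})
\]
because $d\ge3$. We fix $R$ and construct a map on pairs.

\emph{Step 1: the auxiliary sample.} Let $\omega\in\mathcal F$. By (R1), \eqref{eq:var} and Markov's inequality, with probability at least $1/2$ the sample $\alpha$ has the following two properties.
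\begin{itemize}
\item The set $W_{2L}$ contains at most $C\zeta_iL^dn$ $i$-defects, for $i=1,2$.
\item The $k$-cubes $q\subset W_{2L}$ with $M_q(\alpha)<m_0/2$ or $M_q(\theta\alpha)>-m_0/2$ cover at most $C\zeta_2L^dn$ sites.
\end{itemize}
We call such an $\alpha$ \emph{suitable} for $\omega$.

\emph{Step 2: the first exchange.} By \eqref{eq:RD}, Lemma~\ref{lem:ex} applies to $(\omega,\alpha)$ with $\tau=2L$, $r=r_1$ and $\zeta=C\zeta_1$. Denote the result by $(\omega_1,\alpha_1)$. On $W_{7L/4-1}$, apart from at most $C\zeta_1L^dn$ exceptional sites,
\begin{equation}\label{eq:ideal}
(\alpha_1,\theta\omega_1)=\begin{cases}(\omega,\theta\alpha)&\text{on }R,\\(\alpha,\theta\omega)&\text{off }R.\end{cases}
\end{equation}
Here we count the sites next to the boundary of $R$ as exceptional.

\emph{Step 3: the second exchange.} At most $Cr_2^d\zeta_1L^dn=C\zeta_2L^dn$ sites are within distance $r_2$ of an exceptional site. At every other site of $W_{3L/2}$, being $r_2$-positive or $r_2$-negative for $(\alpha_1,\theta\omega_1)$ is decided by the corresponding pair on the right of \eqref{eq:ideal}. By the bound on $2$-defects and \eqref{eq:RD}, Lemma~\ref{lem:ex} applies to $(\alpha_1,\theta\omega_1)$ with $\tau=3L/2$, $r=r_2$, $\zeta=C\zeta_2$ and reference measure $\mu_0\otimes\theta\mu_0$. Write the result as $(\alpha_2,\theta\omega_2)$. The map $(\omega,\alpha)\mapsto(\omega_2,\alpha_2)$ has distortion at most $\exp(C\delta\log(1/\delta)L^{d-1}n)$ with respect to $\mu_0\otimes\mu_0$.

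\emph{Step 4: the contour has moved to $\alpha_2$.} On $W_L$, apart from at most $C\zeta_2L^dn$ sites, $\alpha_2$ equals $\theta\alpha$ on $R$ and $\alpha$ off $R$. Consider a $k$-cube $q\subset W_L$ that avoids $D\triangle R$, has $M_q(\alpha)\ge m_0/2$ and $M_q(\theta\alpha)\le-m_0/2$, and contains fewer than $m_0k^d/(4|F|)$ of these sites. Then $q$ has the same type for $\alpha_2$ as for $\omega$. The remaining cubes cover at most $C\delta^2L^dn$ sites.

For every $z\in\Gamma$, the set $B_z^*\subset W_L$ is $(k,\delta)$-mixed for $\omega$. Hence $\alpha_2$ belongs to the event $\mathcal M$ that $B_z^*$ is $(k,\delta/2)$-mixed for at least $n/2$ indices $z\in\Gamma$. By Proposition~\ref{prop:surf},
\[
\mu_0(\mathcal M)\le2^n\exp\big(-c\,\delta^{1-1/(2d)}L^{d-1}n\big).
\]

\emph{Step 5: the field.} By properties (i) and (ii) of the two exchanges, at a site $x\notin W_{2L+1}$ the configuration $\omega_2$ agrees with $\omega$ at $x+e_1$ if $x\in[A]$, and with $\omega$ at $x$ otherwise. So $(\omega_2)_{x,f}=\omega_{\pi_A(x),f}$ for all $x\in\Lambda\setminus E$.

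Obtain $\omega_3$ from $\omega_2$ by vacating the vertices $v$ over $E$ with $\xi^A_v<-1$. By \eqref{eq:good} there are at most $n$ of them, so this step has distortion at most $\e^{Cn}$. The factors of $w_\xi(\omega)$ and $w_{\xi^A}(\omega_3)$ match outside $E$, and \eqref{eq:good} gives
\[
w_\xi(\omega)\le\e^{2n}\,w_{\xi^A}(\omega_3).
\]

\emph{Step 6: summation.} We combine the maps for all $R$ and use the product structure of $\mu_0\otimes\mu_0$ on the image. This yields
\begin{align*}
\mu_\Lambda^\xi(\mathcal F)&\le\frac2{Z(\xi)}\int\one\{\omega\in\mathcal F,\ \alpha\text{ suitable}\}\,w_\xi(\omega)\,\mu_0(\mathrm d\omega)\,\mu_0(\mathrm d\alpha)\\
&\le\exp\big(C\delta\log(1/\delta)L^{d-1}n\big)\,\frac{Z(\xi^A)}{Z(\xi)}\,\mu_0(\mathcal M)\\
&\le\exp\Big(\big(C\delta\log(1/\delta)-c\,\delta^{1-1/(2d)}\big)L^{d-1}n\Big).
\end{align*}
The constants do not depend on $\delta$. For small $\delta$, the last expression is at most $\exp(-2\delta L^{d-1}n)$. Adding \eqref{eq:case1} finishes the proof.
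\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
By Proposition~\ref{prop:good}, we can choose $\eps$ so that $\xi$ is good with probability at least $1-\delta$. Let $\xi$ be good. By Lemma~\ref{lem:exist} and Proposition~\ref{prop:peierls}, the origin is not labeled $+$ with probability at most
\[
\sum_{n\ge1}C^n\exp(-\delta L^{d-1}n)\le\delta .
\]
By Lemma~\ref{lem:irr}, and \eqref{eq:good} for the contour $(\{o\},\emptyset)$, the block $B_o$ is irregular with probability at most $\delta$. Outside these two events, $|B_o\cap D|\le3^d\delta L^d$, and (R3) gives $M_{B_o}\ge m_0-C\delta$. Since $|M_{B_o}|\le|F|$, the theorem follows.
\end{proof}

\appendix
\section{Appendix}
\subsection{Proof of Proposition~\ref{prop:GD}}\label{app:GD}

For a finitely supported family $t=(t^i_v)$ of real numbers, set
\[
G_t=\exp\sum_{i=1}^d\sum_{v\in\G}t^i_v\,(\omega_{v+e_i}-\omega_{v-e_i}).
\]
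It suffices to show that every periodic Gibbs measure satisfies
\begin{equation}\label{eq:GD}
\mu(G_t)\le\exp\big(C\|t\|_2^2\big).
\end{equation}
Indeed, fix $f\in F$ and a class of sites modulo $2\Z^d$. Within each of the given cubes, this class is a grid of spacing two on which $s(\cdot,f)$ is constant and $b$ sums to zero. By the Poincar\'e inequality for the grid, $s(\cdot,f)b$ is the divergence of a flow in it whose energy is at most $C\sum b_x^2$ times the squared side length. Assigning the flow along each edge to its midpoint writes $\exp\sum_xb_xm_x$ as some $G_t$, with the required bound on $\|t\|_2^2$.

\emph{The torus.} We first prove \eqref{eq:GD} for the pure measure on $(\Z/N\Z)^d$ times $F$, with $N$ even. Terms with $|t^i_v|>1/(2d)$ are bounded by $2d(t^i_v)^2$. By H\"older's inequality we may therefore assume that $|t^i_v|\le1$, that only $i=1$ occurs, and that $t$ is supported on layers $\{x_1=j\}$ with $j$ of one parity.

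Let $H$ be the graph of one layer and $\mathcal S$ the set of its independent sets. On $\ell^2(\mathcal S)$, let $n_u$ be multiplication by $\one\{u\in a\}$, where $a\in\mathcal S$ and $u\in H$. The transfer matrix is
\[
T=UWU,\qquad W(a',a)=\one\{a\cap a'=\emptyset\},\qquad U=\exp\Big(\frac\lambda2\sum_un_u\Big).
\]
It is symmetric. It is also invertible, because $W(a',a)=\sum_{a''\in\mathcal S}\one\{a''\subset a'\}(-1)^{|a''|}\one\{a''\subset a\}$ and the inclusion matrix is unitriangular.

Let $a^u$ be the set $a$ with $u$ and its neighbors removed. If $u\in a'$, then $a'$ contains no neighbor of $u$. Hence
\[
\one\{u\in a'\}\,W(a',a)=\one\{u\notin a\}\big(W(a',a^u)-W(a',a^u\cup\{u\})\big).
\]
In other words, $n_uT=TA_u$, where
\[
A_u=U^{-1}\tilde A_uU,\qquad\tilde A_u\delta_a=\one\{u\notin a\}\big(\delta_{a^u}-\delta_{a^u\cup\{u\}}\big).
\]
The operators $A_u=T^{-1}n_uT$ commute with each other. Each row and column of $A_u$ has boundedly many nonzero entries, all bounded, so $\|A_u\|\le C$. The operator $A_u$ reads and changes $a$ only within distance one of $u$. Its adjoint changes $a$ within distance one and reads it within distance two. So $A_u^*$ commutes with $A_{u'}$ whenever $u$ and $u'$ are at distance at least four in $H$.

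For coefficients $|t_u|\le1$, put $P=\sum_ut_un_u$ and $A=\sum_ut_uA_u$. Then
\[
\e^{-P}T^2\e^P=TB(1)T,\qquad\text{where }B(y)=\e^{-yA}\e^{yA^*}.
\]
We have $B'(y)=(A^*-A+Y(y))B(y)$ with $Y(y)=\e^{-yA}A^*\e^{yA}-A^*$. In the conjugation of $A_u^*$, all $A_{u'}$ with $u'$ at distance at least four from $u$ cancel. Therefore, for $0\le y\le1$,
\[
\|Y(y)\|\le C\sum_{\operatorname{dist}(u,u')\le3}|t_u||t_{u'}|\le C\sum_ut_u^2 .
\]
Since $A^*-A$ is antisymmetric, Gronwall's inequality gives $\|B(1)\|\le\exp(C\sum_ut_u^2)$.

Let $B_j$ be this operator for the coefficients of layer $j$. The torus expectation of $G_t$ is $\tr\big(\prod_jB_jT^2\big)/\tr T^N$, with $N/2$ factors in the product. By H\"older's inequality for Schatten norms, it is at most $\prod_j\|B_j\|$. This proves \eqref{eq:GD} on the torus.

\emph{Periodic Gibbs measures.} We use an argument similar to that of~\cite{BiK}. Let $z$ be the right-hand side of \eqref{eq:GD}. Let $p$ be a multiple of the period of $\mu$ such that the translates of $t$ by $p\Z^d$ have disjoint supports. Let $G^{(1)},\dots,G^{(n)}$ be the corresponding translates of $G_t$ that are supported in $[2,N-2]^d$. On the torus, a product of $j$ of them has expectation at most $z^j$. So for $u>0$, the product $\prod_j(1+uG^{(j)})$ has expectation at most $(1+uz)^n$. Boundary comparison and Jensen's inequality give
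\[
n\,\mu\big(\log(1+uG_t)\big)\le CN^{d-1}+n\log(1+uz).
\]
Since $n\sim(N/p)^d$, letting $N\to\infty$ and then $u\downarrow0$ proves \eqref{eq:GD}.\qed

\subsection{Proof of Proposition~\ref{prop:good}}\label{app:chain}

Here constants may depend on $L$. For a contour with $|\Gamma|=n$, each of the two sums in \eqref{eq:good} has at most $Cn$ independent terms. It exceeds $n/2$ with probability at most $\exp(Cn-n/(2\eps))$. A union bound over the contours settles the first condition.

\emph{Increments.} The permutation $\pi_A$ is defined for every finite $A\subset\Z^d$. Put $\Phi_A=\log Z(\xi^A)$, and let $\partial A$ be the nearest-neighbor edge boundary of $A$. The permutations $\pi_A$ and $\pi_{A'}$ agree outside a set $\Delta$ with
\[
|\Delta|\le C\big(|A\triangle A'|+|\partial A|+|\partial A'|\big).
\]
Condition on the field outside $\pi_A(\Delta)=\pi_{A'}(\Delta)$. Then $\xi^A$ and $\xi^{A'}$ have the same conditional law, so $\Phi_A-\Phi_{A'}$ is conditionally centered. Reveal the remaining $|\Delta|$ vectors one at a time. By \eqref{eq:onesite}, the martingale differences are bounded by $C(|\xi_x|_*+\E|\xi_x|_*)$, and so they are sub-Gaussian with variance proxy $C\eps^2$. Hence
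\begin{equation}\label{eq:incr}
\P\big(|\Phi_A-\Phi_{A'}|>u\big)\le2\exp\Big(-\frac{cu^2}{\eps^2(|A\triangle A'|+|\partial A|+|\partial A'|)}\Big).
\end{equation}

\emph{Coarse graining.} Fix $n$, and let $(\Gamma,A)$ be a contour with $|\Gamma|=n$. Every edge of $\partial A$ has an endpoint in $\Gamma$, so $|\partial A|\le2dn$. Let $A_j$ be the union of the cells $2^jy+[0,2^j)^d$, $y\in\Z^d$, of which at least half belongs to $A$. Thus $A_0=A$. We use the following bounds from~\cite{FFS}, which hold for every finite set $A$, see also~\cite[Appendix~A.2]{JKK}:
\[
|\partial A_j|\le C|\partial A|,\qquad|A_{j+1}\triangle A_j|\le C2^j|\partial A| .
\]
So $A_j$ has at most $b_j=\lceil Cn2^{-j(d-1)}\rceil$ boundary faces, where a boundary face is a pair of neighboring cells of which exactly one lies in $A_j$. Moreover, $A_J=\emptyset$ for some $J=J(n)$ with $2^J\le Cn^{1/(d-1)}$.

Each such pair of cells contains an edge of $\partial A$ and therefore meets $\Gamma$. List the boundary faces in the order in which a walk of at most $2n$ steps through $\Gamma$ first visits them, and pad the list to length $b_j$ by repetition. In units of $2^j$, the first position has norm at most $Cn$. The successive displacements have total length at most
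\[
C(n2^{-j}+b_j)\le C2^{j(d-2)}b_j .
\]
There are at most $(Ca)^{db}$ integer vectors in $\Z^{db}$ with $1$-norm at most $ab$, for $a\ge1$. Since the boundary faces determine $A_j$, for $j\le J$ the number of possible sets $A_j$ is at most $\e^{H_j}$, where
\[
H_j=C(j+1)\,n\,2^{-j(d-1)}+C\log(n+1).
\]

\emph{Chaining.} If $\Phi_A-\Phi_\emptyset>n$, then $|\Phi_{A_j}-\Phi_{A_{j+1}}|>n/(2(j+1)^2)$ for some $j<J$. By \eqref{eq:incr}, the probability that this happens for some contour of size $n$ is at most
\[
\sum_{j<J}2\exp\Big(H_j+H_{j+1}-\frac{c\,n}{\eps^2\,2^j(j+1)^4}\Big).
\]
Because $d\ge3$, for $j<J$ we have $n2^{-j}(j+1)^{-4}\ge c\max\{H_j+H_{j+1},\,n^{1/3}\}$. For small $\eps$, the sum is therefore at most $C\exp(-cn^{1/3}/\eps^2)$. Its sum over $n\ge1$ tends to zero as $\eps\downarrow0$.\qed

\end{document}
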